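\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\OO{\mathrm{O}}
\def\BO{\mathrm{BO}}
\def\SL{\mathrm{SL}}
\def\GW{\mathrm{GW}}
\def\Lat{\mathcal{L}}
\def\Emb{\mathrm{Emb}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The stable homology of definite orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection{Introduction}

Fix an even integer $N\ge 2$, and put $R=\Z[1/N]$. We write $\Gamma_n=\OO_n(R)$ for the isometry group of $x_1^2+\dots+x_n^2$. For $M$ prime to $N$, we write $\Gamma_n(M)$ for the subgroup of matrices congruent to $1$ modulo $M$. These groups are cocompact lattices in $\prod_{p|N}\OO_n(\Q_p)$. If $N=2$ and $M\ge3$, then $\Gamma_n(M)$ acts freely on the Bruhat--Tits building $\mathcal B_n$ of $\mathrm{SO}_n(\Q_2)$, a contractible complex of dimension about $n/2$, and the quotient is finite. By Garland and Casselman~\cite{Gar,Cas}, the reduced rational homology of this quotient vanishes below the top degree. Their methods give no information about torsion, and two problems concerning it have, to our knowledge, remained open.

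The first is to \emph{determine the stable homology of $\Gamma_n$}. Collinet~\cite{Col} proved that $H_j(\Gamma_n)$ is independent of $n$ for large $n$. Henn and Lannes~\cite{HL} found that $\OO_n(\Z[1/2])\to\OO_n(\F_3)$ is an isomorphism on mod $2$ homology for $n\le14$. One would like to know the limit, and in particular whether this isomorphism holds stably.

The second is to \emph{find a mod $2$ version of Garland's theorem along a tower}. Given $d$, is there a Bruhat--Tits building with arbitrarily large finite quotients $X$ such that $H^j(X,\F_2)=0$ for $1\le j\le d$? This question arises from the work of Kaufman, Kazhdan and Lubotzky~\cite{KKL} on high dimensional expanders. For $d=1$, they gave examples conditional on Serre's congruence subgroup conjecture, and Chapman and Lubotzky~\cite{CL} gave unconditional ones. We know of no earlier example with $d\ge2$. (The existence of bounded degree coboundary expanders in all dimensions, which motivated the question, was recently established in~\cite{OAI}. Our subject is the homology of the lattices themselves.)

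We solve both problems by following the method that Calegari introduced for $\SL_n$.

\begin{theorem}[\cite{Cal}]
Let $\mathcal O$ be the ring of integers of a number field. For $n$ large, the inverse limit over $r$ of the groups $H_j(-,\F_p)$ of the level $p^r$ congruence subgroups of $\SL_n(\mathcal O)$ is the corresponding homology group of the homotopy fibre of $\mathrm{BSL}(\mathcal O)^+\to\mathrm{BSL}(\mathcal O\otimes\Z_p)^+$.
\end{theorem}

The idea is that the plus construction commutes with taking the fibre, as far as homology can tell, once the congruence quotient acts trivially on the homology of the kernel. This follows from Zeeman's comparison theorem. Calegari also indicates a variant with coefficients prime to the level, and he finds primes at which the fibre is acyclic, so that a whole congruence tower can be understood at once.

Neither input to this argument is available for a definite form. The triviality of the action~\cite{Cha,CE} was proved for groups with many unipotent elements, and $\Gamma_n$ has none. Hermitian $K$-theory describes orthogonal groups after stabilization by hyperbolic planes, and a definite form contains none. Our substitute in both cases is approximation: the ring $R$ is dense in $\R\times\prod_{p\nmid N}\Z_p$.

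\medskip

Degree one already suggests which tower to look at. Take $N=2$. The spinor norm of an element of $\Gamma_n$ is $1$ or $2$, and $2$ is not a square modulo $3$. Hence $\Gamma_n(3^m)$ lifts to a congruence subgroup of the spin group. For large $n$, the congruence subgroup property~\cite{Kn2} then shows that its abelianization is a $3$-group. We shall see that the absence of $2$-torsion persists throughout the stable range.

\medskip

Let $\OO_{\infty,\infty}(A)$ be the union of the isometry groups of the forms $\sum_{i\le n}x_i^2-\sum_{i\le s}y_i^2$ over a ring $A$. If $1/2\in A$, then $\BO_{\infty,\infty}(A)^+$ is an infinite loop space whose homotopy groups are the Grothendieck--Witt groups $\GW_i(A)$, $i\ge1$. The \emph{topological} group $\OO_{\infty,\infty}(\R)$ has classifying space $\BO\times\BO$. Projection to the second factor gives an infinite loop map
$$\nu:\BO_{\infty,\infty}(R)^+\longrightarrow\BO,$$
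which classifies a maximal negative definite subbundle of a flat bundle.

\begin{df}
Let $F$ be the homotopy fibre of $\nu$. Let $Y_M$ be the identity component of the homotopy fibre of
$$(\mathrm{red},\nu):\BO_{\infty,\infty}(R)^+\longrightarrow\BO_{\infty,\infty}(\Z/M)^+\times\BO.$$
\end{df}

Our general results are as follows.
\begin{itemize}
\item The group $\Gamma_\infty=\bigcup\Gamma_n$ has the integral homology of $F$ (Theorem~\ref{thm:fibre}).
\item For $n\ge20j+30$, the group $H_j(\Gamma_n(M),\Z[1/M])$ is independent of $n$, and $\Gamma_n$ acts trivially on it (Theorem~\ref{thm:trivial}). The range does not depend on $M$.
\item In this range, $H_j(\Gamma_n(M),\Z[1/M])\simeq H_j(Y_M,\Z[1/M])$ (Theorem~\ref{thm:compare}).
\end{itemize}
The case $M=1$ identifies the stable homology in the first problem. The case $M=3^m$ yields the following.

\begin{theorem}\label{thm:main}
Let $N=2$, let $d\ge1$, and let $n\ge20d+30$.
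\begin{enumerate}
\item For all $m\ge1$ and $1\le j\le d$, we have $H_j(\Gamma_n(3^m),\F_2)=0$. Thus the finite quotients $\Gamma_n(3^m)\backslash\mathcal B_n$ of a fixed building, whose injectivity radii tend to infinity with $m$, have no mod $2$ cohomology in degrees $1,\dots,d$.
\item The map $H_j(\OO_n(\Z[1/2]),\F_2)\to H_j(\OO_n(\F_3),\F_2)$ is an isomorphism for $j\le d$.
\end{enumerate}
\end{theorem}

Odd torsion can be computed as well. In this tower, the first torsion prime to $3$ is a copy of $\Z/7$ in degree six (Proposition~\ref{prop:seven}).

\subsection{Acknowledgements}

The overall plan, and the argument of \S\ref{sec:compare}, come from~\cite{Cal}. The use of a category of non-unimodular forms goes back to Djament and Vespa~\cite{DV}. Over $\R$, the comparison of $\OO(n)$ with the Lorentz group by means of small simplices is due to B\"okstedt, Brun and Dupont~\cite{BBD}, and the coning of Gram matrices in Lemma~\ref{lem:stab} is a variant of Sah's orthogonal join~\cite{Sah}. Lemma~\ref{lem:graph} is a partite version of a lemma of Meshulam~\cite{Mes}, proved by a nerve argument in the manner of~\cite{MvdK}. Complexes of frames congruent to a standard frame appear in~\cite{Cha,Put}, and Collinet~\cite{Col} used strong approximation to prove stability at level one.

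\section{Homotopy}

\subsection{Lattices}

A \emph{lattice} is a finitely generated free $R$-module $V$ with a symmetric $R$-valued bilinear form $x\cdot y$ which is nondegenerate over $\Q$. It need not be unimodular. Its \emph{index} is the dimension of a maximal negative definite subspace of $V_\R=V\otimes\R$. An \emph{embedding} is an isometric injection with torsion free cokernel, and sublattices are always understood to be embedded in this sense. We write $I_{n,s}$ for the standard lattice of signature $(n,s)$, and $V_p$ for $V\otimes\Z_p$. A submodule of $I_{n,s}$ which contains a negative definite submodule of rank $s$ is nondegenerate, and its orthogonal complement is positive definite.

If $W$ is a direct summand of corank $t$ in a unimodular lattice of rank $n$, and $p\nmid N$, then the radical of $W/pW$ has dimension at most $t$. Consequently,
\begin{equation}\label{eq:unimod}
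W_p\text{ has a unimodular orthogonal summand of rank at least }n-2t.
\end{equation}

We use strong approximation in the following form (\cite{OM}, \S104). Let $W$ be a nondegenerate quadratic space over $\Q$ of dimension at least $5$; it is then isotropic over $\Q_2$. Let $\OO'$ denote the group of isometries with trivial determinant and spinor norm. Then $\OO'(W)$ is dense in the restricted product of the groups $\OO'(W\otimes\Q_p)$ over $p\nmid N$. If $W$ represents $1$, the same density holds for the points of the quadric $w\cdot w=1$.

\begin{lemma}\label{lem:embed}
Every lattice of index $s$ embeds in $I_{n,s}$ for large $n$.
\end{lemma}

\begin{proof}
Let $B$ be a Gram matrix. Since $R$ is dense in $\R$, there is a matrix $A$ over $R$ with $s$ rows such that $B+A^TA$ is positive definite. Choose $\varepsilon=4^{-k}$ so that $B+A^TA-2\varepsilon$ is still positive definite, and choose a matrix $C$ over $R$ close to its square root. Then $B+A^TA-C^TC-\varepsilon$ is close to the scalar matrix $\varepsilon$, and so is diagonally dominant. Its quadratic form is therefore a combination of the forms $x_i^2$ and $(x_i\pm x_l)^2$ with non-negative coefficients in $R$. These coefficients are sums of four squares in $R$, so the matrix equals $E^TE$ for some $E$ over $R$. The map $x\mapsto(2^{-k}x,Cx,Ex;Ax)$ is isometric, and its first component makes it split injective.
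\end{proof}

\begin{lemma}\label{lem:witt}
Let $V$ have index $s$, and let $i,i':V\to L=I_{n,s}$ be embeddings, where $n+s\ge2\rank V+5$. Then $gi=i'$ for some $g\in\OO(L)$. If $s=0$, $V$ is unimodular, and $i\equiv i'\bmod M$, then one may take $g\in\Gamma_n(M)$.
\end{lemma}

\begin{proof}
For the first assertion, put $M=1$. The lattice $W=i(V)^\perp$ is positive definite of rank at least $5$. By Witt's theorem, $hi=i'$ for some $h\in\OO(L\otimes\Q)$. If the spinor norm of $h$ is negative, then $s>0$ and $M=1$, and we compose both $i'$ and $h$ with the reflection in a basis vector of norm $-1$. As $W\otimes\Q$ represents every positive rational number, we may now multiply $h$ by reflections in vectors of $W$ to arrange that $h\in\OO'(L\otimes\Q)$.

For each $p\nmid N$ we construct $g_p\in\OO(L_p)\cap\OO'(L\otimes\Q_p)$ with $g_pi=i'$ and $g_p\equiv1\bmod M$. For almost all $p$, take $g_p=h$. For the other $p\nmid M$, Witt's theorem for direct summands of a unimodular module over a local ring~\cite{Kn1} gives $g_p\in\OO(L_p)$ with $g_pi=i'$. Its spinor norm is a unit, and by~\eqref{eq:unimod} we can correct the determinant and spinor norm using reflections in $W_p$. For $p\mid M$, let $*$ denote the adjoint, and put
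$$A=i'i^*+(1-i'i'^*)(1-ii^*).$$
Then $A\equiv1\bmod M$, $Ai=i'$, and $A^*Ai=i$. Take $g_p=A(A^*A)^{-1/2}$, defined by the binomial series. It lies in a pro-$p$ subgroup of $\OO(L_p)$, and so has trivial determinant and spinor norm.

The elements $h^{-1}g_p$ fix $i(V)$, and so lie in $\OO'(W\otimes\Q_p)$. By strong approximation, there is $y\in\OO'(W\otimes\Q)$, extended by the identity on $i(V)$, such that $g_p^{-1}hy$ preserves $L_p$ and is congruent to $1$ modulo $M$ for every $p\nmid N$. Take $g=hy$.
\end{proof}

\subsection{The category of lattices}

Fix $s\ge1$, and let $\Lat_s$ be the category of lattices of index $s$ and embeddings. For $V\in\Lat_s$, let $D(V)$ be the space of $s$-dimensional negative definite subspaces of $V_\R$. It is contractible and depends covariantly on $V$. The tautological bundle on $\hocolim D\simeq|\Lat_s|$ is classified by a map $|\Lat_s|\to\BO(s)$.

\begin{theorem}\label{thm:cat}
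The map $|\Lat_s|\to\BO(s)$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Let $K$ be a finite simplicial complex of dimension $d$. A \emph{diagram} on $K$ is a functor $\sigma\mapsto V_\sigma$ from its poset of simplices to $\Lat_s$. By simplicial approximation, every map $K\to|\Lat_s|$ is represented by a diagram on some subdivision. A diagram passes to any further subdivision, without changing its homotopy class, if one assigns to each new simplex the lattice of its carrier.

A \emph{negative field} is a family of continuous maps $\sigma\to D(V_\sigma)$, defined on the closed simplices and compatible with inclusions of faces. Such fields exist, by induction over skeleta. A field defines a vector bundle on $K$. It also defines a map $K\simeq\hocolim_\sigma\sigma\to\hocolim D$ lifting the map to $|\Lat_s|$, so this bundle is the pullback of the tautological one.

It suffices to prove two statements: a diagram whose bundle is trivial is null-homotopic, and every bundle of rank $s$ on $K$ comes from a diagram on a subdivision. Indeed, the first gives connectedness and injectivity on homotopy groups. The second gives surjectivity on $\pi_1$, since $\pi_1\BO(s)$ is abelian, and then on all higher homotopy groups.

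Put $\delta=1/(4(d+1))$. For each simplex $\sigma$, let $E_\sigma=\bigoplus_{v\in\sigma}R^s$, with its Euclidean norm $|a|$. Extension by zero makes $E_\sigma$ functorial in $\sigma$.

\emph{Suppose that the bundle is trivial.} Choose a continuous orthonormal frame of a negative field. Subdivide $K$ finely, and approximate the frame at each vertex $v$ by an $R$-linear map $\varphi_v:R^s\to V_v$. By uniform continuity we can arrange that, whenever $v,w\in\sigma$, the products in $V_\sigma$ satisfy
$$|\varphi_v(b)\cdot\varphi_w(b')+b\cdot b'|\le\delta|b||b'|\qquad(b,b'\in R^s).$$
For $a\in E_\sigma$, put $\Phi a=\sum\varphi_v(a_v)\in V_\sigma$ and $Sa=\sum a_v\in R^s$. Define $R$-valued forms on $E_\sigma$ by
$$h(a)=\tfrac12|a|^2-|Sa|^2,\qquad h'(a)=h(a)-\Phi a\cdot\Phi a.$$
The form $h$ has eigenvalue $\frac12-\#\sigma<0$ on the diagonal copy of $\R^s$ and eigenvalue $\frac12$ on its complement, so it is nondegenerate of index $s$. Moreover,
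$$\bigl|\Phi a\cdot\Phi a+|Sa|^2\bigr|\le\delta\Bigl(\sum|a_v|\Bigr)^2\le\tfrac14|a|^2,$$
so $h'$ is positive definite. Both forms are compatible with extension by zero. We therefore have natural transformations of diagrams
$$V_\sigma\longrightarrow V_\sigma\perp(E_\sigma,h')\longleftarrow(E_\sigma,h)\longrightarrow I_{0,s}\perp(E_\sigma,\tfrac12|\cdot|^2)\longleftarrow I_{0,s},$$
where the inner arrows are $a\mapsto(\Phi a,a)$ and $a\mapsto(Sa,a)$. All four arrows are isometric and split injective. The last diagram is constant, so the first is null-homotopic.

\emph{Now let $\xi\subset K\times\R^c$ be any bundle of rank $s$.} Let $\pi_x$ be the orthogonal projection onto $\xi_x$, and subdivide so that $\|\pi_x-\pi_y\|\le\delta$ whenever $x$ and $y$ lie in a common simplex. Choose isometries $\psi_v:\R^s\to\xi_v$. On $E_\sigma\otimes\R$, put
$$\Psi a=\sum\psi_v(a_v),\qquad h(a)=\tfrac12|a|^2-|\Psi a|^2.$$
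Fix $v\in\sigma$. The form $h$ is negative definite on the summand indexed by $v$. On the kernel of $\pi_v\Psi$, which has codimension $s$, we have $|\Psi a|\le\delta\sum|a_w|\le\frac14|a|$, so $h$ is positive definite there. Hence $h$ is nondegenerate of index $s$.

For $x=\sum t_vv\in\sigma$ and $u\in\xi_x$, put $\iota_x(u)=(t_v\psi_v^Tu)_v$. Then $|\iota_xu|\le|u|$, and $\Psi\iota_xu=\sum t_v\pi_vu$ lies within $|u|/4$ of $u$. Thus $h(\iota_xu)\le(\frac12-\frac9{16})|u|^2$, and $\iota$ identifies $\xi$ with a negative field. By compactness, these properties of $h$ survive when the $\psi_v$ in the definition of $\Psi$ are replaced by nearby matrices over $R$. This gives the required diagram.
\end{proof}

\subsection{Stabilizers}

Put $L=\bigcup_nI_{n,s}$ and $G=\bigcup_n\OO(I_{n,s})$. For a sublattice $V\subset L$ of index $s$, let $G_V$ be its pointwise stabilizer. Thus $G_{I_{0,s}}=\Gamma_\infty$.

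\begin{lemma}\label{lem:stab}
If $V\subset V'$ are sublattices of $L$ of index $s$, then $G_{V'}\to G_V$ induces an isomorphism on integral homology.
\end{lemma}

\begin{proof}
We prove the assertion for $H_j$, for all pairs at once, by induction on $j$. We may assume that $V'=V\oplus Rv$. Let $u_0$ be the orthogonal projection of $v$ to $V\otimes\Q$, and let $\kappa=u_0\cdot u_0<v\cdot v$.

Define a semi-simplicial $G_V$-set $Z$ as follows. A $k$-simplex is a tuple $(v_0,\dots,v_k)$ of vectors of $L$, each with norm $v\cdot v$ and projection $u_0$, such that $V+\sum Rv_i$ is a direct summand of rank $\rank V+k+1$.

The realization of $Z$ is contractible. Indeed, any finite subcomplex lies in some $I_{n,s}\supset V'$. By density, the coset $v+(V^\perp\cap I_{n,s})$ contains a vector $u$ so close to $u_0$ that $u\cdot u<v\cdot v$. By Lemma~\ref{lem:embed}, there is a primitive vector $u'\in L$ orthogonal to $I_{n,s}$ with norm $v\cdot v-u\cdot u$. Appending $u+u'$ to each simplex cones off the subcomplex.

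By Lemmas~\ref{lem:embed} and~\ref{lem:witt}, the $k$-simplices of $Q=Z/G_V$ are the symmetric matrices $(g_{il})_{0\le i,l\le k}$ over $R$, with diagonal entries $v\cdot v$, for which $(g_{il}-\kappa)$ is positive definite. In particular, $Q$ has one vertex. It too is contractible. Given a finite subcomplex, choose $c\in R$ close to $\kappa$, and append to each matrix a last row and column whose off-diagonal entries all equal $c$. Positivity is preserved, and this defines a cone.

Consider the spectral sequence
$$E^1_{k,l}=\bigoplus_{\sigma\in Q_k}H_l(G_\sigma)\Rightarrow H_{k+l}(G_V),$$
where $G_\sigma\subset G_V$ is the stabilizer of a representative. For $l<j$, the inductive hypothesis identifies each $H_l(G_\sigma)$ with $H_l(G_V)$, compatibly with the face maps. Hence $E^2_{k,l}=H_k(Q,H_l(G_V))=0$ for $k>0$ and $l<j$. It follows that $H_j(G_V)$ is the cokernel of $d^1:E^1_{1,j}\to H_j(G_{V'})$. This proves surjectivity in degree $j$, for all pairs.

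On the summand of an edge $(v,v_1)$, the map $d^1$ is the difference between the inclusion and its conjugate by some $g\in G_V$ with $gv_1=v$. Choose $n$ so that $v,v_1\in I_{n,s}$ and $g\in\OO(I_{n,s})$. By the surjectivity just proved, every class in this summand comes from $G_{I_{n,s}}$, which commutes with $g$. Thus $d^1=0$.
\end{proof}

The bundle $\nu$ is canonically trivial over $B\Gamma_\infty$, so there is a natural map $B\Gamma_\infty\to F$.

\begin{theorem}\label{thm:fibre}
The map $B\Gamma_\infty\to F$ induces an isomorphism on integral homology.
\end{theorem}

\begin{proof}
For $V\in\Lat_s$, let $\Emb(V)$ be the set of embeddings $V\to L$. It is a single $G$-orbit by Lemmas~\ref{lem:embed} and~\ref{lem:witt}, so its Borel construction $\Emb(V)_{hG}$ is a model for $BG_V$. The homotopy colimit of $\Emb$ over $\Lat_s^{\mathrm{op}}$ is equivalent to the nerve of the poset of sublattices of $L$ of index $s$. This poset is directed, so its nerve is contractible. We obtain
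$$BG\simeq\hocolim_{V\in\Lat_s^{\mathrm{op}}}\Emb(V)_{hG}\longrightarrow|\Lat_s|\simeq\BO(s),$$
using Theorem~\ref{thm:cat}. By Lemma~\ref{lem:stab}, every arrow in this homotopy colimit is a homology isomorphism. For such a diagram, each term maps to the homotopy fibre over the nerve by a homology isomorphism (\cite{MS}; \cite{GJ}, \S IV.5). We apply this to the term $B\Gamma_\infty$ indexed by $I_{0,s}$.

A maximal negative definite subspace of $V_\R$ is also one of $L_\R$. Hence $BG\to\BO(s)$ classifies a maximal negative definite subbundle of the flat bundle with fibre $L_\R$, and the map from $B\Gamma_\infty$ to the homotopy fibre is given by the standard basis of $I_{0,s}$. This description is compatible with increasing $s$. In the colimit, $B\Gamma_\infty$ maps by a homology isomorphism to the homotopy fibre of $\BO_{\infty,\infty}(R)\to\BO$. Finally, the map from $\BO_{\infty,\infty}(R)$ to its plus construction is acyclic, and so is the induced map of homotopy fibres over $\BO$.
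\end{proof}

\section{Homology}

In this section, the homology of groups is taken with coefficients in $\Z[1/M]$.

\begin{theorem}\label{thm:trivial}
If $n\ge20j+30$, then $H_j(\Gamma_n(M))\to H_j(\Gamma_{n+1}(M))$ is an isomorphism, and $\Gamma_n$ acts trivially on $H_j(\Gamma_n(M))$.
\end{theorem}

\subsection{A complex of frames}

Consider a graph whose vertices carry labels in a set of size $r$, such that adjacent vertices have different labels. Call a set of vertices \emph{rainbow} if its labels are distinct. It need not be a clique.

\begin{lemma}\label{lem:graph}
Let $k\ge-1$ and $r\ge2k+3$. Suppose that every rainbow set of at most $2k+2$ vertices has a common neighbour with each label not occurring in it. Then the clique complex $X$ satisfies $\widetilde H_l(X,\Z)=0$ for $l\le k$.
\end{lemma}

\begin{proof}
For $k=-1$, this says that $X$ is nonempty. Let $k\ge0$. By induction, we need only treat $l=k$. Form the double complex $C_{i,l}$, for $i,l\ge-1$, spanned by the pairs $(\sigma,\tau)$ where $\sigma$ is a rainbow set of $i+1$ vertices, $\tau$ is a clique of $l+1$ vertices, and every vertex of $\sigma$ is adjacent to every vertex of $\tau$.

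Fix $\tau$ with at most $2k+2$ vertices. The possible $\sigma$ form a join of $r-l-1$ nonempty discrete sets, whose reduced homology lies in total degree $i+l=r-2\ge2k+1$. Larger cliques $\tau$ only contribute in total degree at least $2k+1$. Thus the total complex is exact in degrees at most $2k$.

The other spectral sequence has $E^1_{i,l}=\bigoplus_\sigma\widetilde H_l(X_\sigma)$, where $X_\sigma$ is the clique complex on the common neighbours of $\sigma$. The term $E^1_{-1,k}=\widetilde H_k(X)$ must be killed by differentials from the positions $(i,k-i)$ with $0\le i\le k+1$. For $i=0$ the differential is zero, because the link of a vertex is null-homotopic in $X$. For $i\ge1$, the complex $X_\sigma$ satisfies the hypothesis for $k-i$, since
$$r-i-1\ge2(k-i)+3,\qquad (i+1)+2(k-i)+2\le2k+2.$$
So these terms vanish by induction, and $\widetilde H_k(X)=0$.
\end{proof}

\begin{lemma}\label{lem:vector}
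Let $v_1,\dots,v_t\in R^n$ be congruent modulo $M$ to standard basis vectors $e_{a_1},\dots,e_{a_t}$ with distinct indices, and let $a$ be a further index. If $n\ge\max(2t+2,t+5)$, then there is $w\in R^n$ orthogonal to all the $v_i$, with $w\cdot w=1$ and $w\equiv e_a\bmod M$.
\end{lemma}

\begin{proof}
Let $W$ be the orthogonal complement of the $v_i$. It is positive definite of rank at least $5$, so it represents $1$ over $\Q$. For $p\nmid MN$, it represents $1$ over $\Z_p$ by~\eqref{eq:unimod}. For $p\mid M$, the Gram matrix of the $v_i$ is congruent to the identity modulo $M$. Hence the orthogonal projection of $e_a$ lies in $W_p$ and is congruent to $e_a$ modulo $M$. Dividing by the square root of its norm which is congruent to $1$ gives a local solution. Strong approximation gives a global one.
\end{proof}

We now begin the proof of Theorem~\ref{thm:trivial}, by induction on $j$. The case $j=0$ is clear. Let $j\ge1$ and $n\ge20j+30$, and put $r=2j+3$. Divide the first $5(r+1)$ coordinates into blocks $B_1,\dots,B_{r+1}$ of size five. For $A\subset\{1,\dots,r\}$, let
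$$\Gamma^A\simeq\Gamma_{n-5|A|}(M)$$
be the subgroup of $\Gamma_n(M)$ fixing the basis vectors in the blocks $B_a$ with $a\in A$.

For $a\le r$, a vertex with label $a$ will be an orthonormal $5$-tuple in $R^n$ which is congruent modulo $M$ to the standard basis of $B_a$. Join two vertices if their labels differ and their spans are orthogonal, and let $X$ be the clique complex. Five applications of Lemma~\ref{lem:vector}, with $t\le5(2j+2)+4$, verify the hypothesis of Lemma~\ref{lem:graph} for $k=j$. Thus $\widetilde H_l(X,\Z)=0$ for $l\le j$.

\subsection{The spectral sequence}

\begin{lemma}\label{lem:exact}
The inclusions induce an exact sequence
$$\bigoplus_{a<b\le r}H_j(\Gamma^{\{a,b\}})\longrightarrow\bigoplus_{a\le r}H_j(\Gamma^{\{a\}})\longrightarrow H_j(\Gamma_n(M))\longrightarrow0.$$
\end{lemma}

\begin{proof}
The group $\Gamma_n(M)$ acts on $X$ and preserves labels. Since $n\ge10(j+3)+5$, Lemma~\ref{lem:witt} shows that it is transitive on the simplices with a given label set $A$ whenever $|A|\le j+3$. The augmented chain complex of $X$ therefore gives a spectral sequence which converges to zero in total degrees at most $j$, with
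$$E^1_{i,l}=\bigoplus_{|A|=i+1}H_l(\Gamma^A)\qquad(-1\le i\le j+2).$$
The differential $d^1$ is the alternating sum of the inclusions.

Let $l<j$ and $|A|\le j-l+3$. Then $n-5|A|\ge20l+30$, so $H_l(\Gamma^A)\to H_l(\Gamma_n(M))$ is an isomorphism by induction. In this range, row $l$ is the augmented chain complex of a simplex tensored with $H_l(\Gamma_n(M))$. Hence $E^2_{i,l}=0$ for $l<j$ and $i+l\le j+1$. No higher differential can then reach $E^2_{-1,j}$ or $E^2_{0,j}$, so both vanish.
\end{proof}

\subsection{The action of the congruence quotient}

Let $\Omega_n\subset\OO_n(\Z/M)$ be the subgroup with trivial determinant and spinor norm. For $n\ge5$ it is the commutator subgroup, and $\OO_n(\Z/M)/\Omega_n$ is an abelian $2$-group. By strong approximation, the image of $\Gamma_n$ contains $\Omega_n$ for $n\ge5$; this is the reason for using blocks of size five. In particular, $\Omega_n$ acts on $H=H_j(\Gamma_n(M))$.

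\begin{lemma}\label{lem:omega}
The group $\Omega_n$ acts trivially on $H$.
\end{lemma}

\begin{proof}
We may assume that $M>1$. Over $\Z/M$, each block contains an orthogonal sum of two hyperbolic planes. Choose isotropic basis vectors $x_{2a-1},x_{2a}$ in $B_a$, one from each plane. Together these span a totally isotropic free summand $T\subset(\Z/M)^n$ of rank $2r+2$. Embed $U=\wedge^2T$ in $\Omega_n$ by sending $x\wedge y$ to the isometry
$$[x\wedge y]:v\mapsto v+(v\cdot y)x-(v\cdot x)y.$$
The perfect group $\SL(T)$ also embeds in $\Omega_n$, by acting on $T$ and on its dual in the hyperbolic planes. It normalizes $U$ and acts on it in the natural way.

The element $[x_{2a-1}\wedge x_{2a}]$ lies in the copy of $\Omega_5$ supported on $B_a$. It thus lifts to an element of $\Gamma_n$ supported on $B_a$. This lift commutes with $\Gamma^{\{a\}}$, and so acts trivially on the image of $H_j(\Gamma^{\{a\}})$. By Lemma~\ref{lem:exact}, the product over $a\le r$ of the commuting operators $1-[x_{2a-1}\wedge x_{2a}]$ annihilates $H$. Conjugating by $\SL(T)$, we find that
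\begin{equation}\label{eq:poly}
\prod_{a=1}^r\bigl(1-[y_a\wedge z_a]\bigr)=0\quad\text{on }H
\end{equation}
whenever $y_1,z_1,\dots,y_r,z_r$ is part of a basis of $T$.

Let $\zeta$ be a primitive $M$th root of unity. Since $M$ is invertible, $H\otimes\Z[\zeta]$ is a direct sum of eigenspaces for $U$. The characters are $y\wedge z\mapsto\zeta^{\beta(y,z)}$, for alternating forms $\beta$ on $T$. Suppose that $\beta\ne0$. Choose basis vectors $y,z$ with $\beta(y,z)\ne0$, and call the others $y_1',z_1',\dots,y_r',z_r'$. We have
$$\beta(y_a'+y,z_a'+z)-\beta(y_a'+y,z_a')-\beta(y_a',z_a'+z)+\beta(y_a',z_a')=\beta(y,z).$$
So we can choose $y_a\in\{y_a',y_a'+y\}$ and $z_a\in\{z_a',z_a'+z\}$ with $\beta(y_a,z_a)\ne0$. These vectors are part of a basis, and each $1-\zeta^{\beta(y_a,z_a)}$ is a unit in $\Z[1/M,\zeta]$. By~\eqref{eq:poly}, the eigenspace for $\beta$ is zero.

Thus $U$ acts trivially. The conjugates of $U$ generate $\Omega_n$, by the normal subgroup structure of isotropic orthogonal groups over the local rings $\Z/p^m$~\cite{Kli}.
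\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:trivial}]
Even permutation matrices lie in $\Omega_n$, and they permute the subgroups $\Gamma^{\{a\}}$ transitively. By Lemmas~\ref{lem:exact} and~\ref{lem:omega}, each $H_j(\Gamma^{\{a\}})$ therefore surjects onto $H$. It follows that a transposition within $B_1$ acts trivially on $H$, and hence so does the whole symmetric group. It also follows that $H_j(\Gamma_{n-1}(M))\to H_j(\Gamma_n(M))$ is surjective. All of this holds for every $n\ge20j+30$.

For injectivity, apply Lemma~\ref{lem:exact} with $n+5$ in place of $n$. Relabelling coordinates identifies each $H_j(\Gamma^{\{a\}})$ with $H$. The identification is canonical, because permutations act trivially on $H$. For the same reason, the two resulting maps $H_j(\Gamma^{\{a,b\}})\to H$ agree. The sum map $\bigoplus_aH\to H$ thus descends to a left inverse of $H\to H_j(\Gamma_{n+5}(M))$. Hence $H\to H_j(\Gamma_{n+1}(M))$ is injective.

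Finally, let $g\in\Gamma_n$. In $H_j(\Gamma_{2n}(M))$, every class from $H$ equals its translate by the permutation exchanging the two halves of the coordinates. This translate is fixed by $g$. Since $H$ injects equivariantly, $g$ acts trivially on $H$.
\end{proof}

\subsection{Comparison of homologies}\label{sec:compare}

\begin{theorem}\label{thm:compare}
There is a map $B\Gamma_n(M)\to Y_M$ which induces an isomorphism on $H_j(-,\Z[1/M])$ whenever $n\ge20j+30$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:trivial}, we may take $n=\infty$. Over $\Z/M$ we have $I_{0,2}\simeq I_{2,0}$, so the forms $I_{n,0}$ are cofinal, and $\BO_\infty(\Z/M)\to\BO_{\infty,\infty}(\Z/M)^+$ is a plus construction.

Let $\overline\Gamma$ be the image of $\Gamma_\infty$ in $\OO_\infty(\Z/M)$. It contains the commutator subgroup, and so determines a covering space $P$ of $\BO_{\infty,\infty}(\Z/M)^+$. The map $B\overline\Gamma\to P$ is a pullback of an acyclic map, and hence is a homology isomorphism. By Theorem~\ref{thm:fibre}, $F$ is connected and $\pi_1F=H_1(\Gamma_\infty,\Z)$. Reduction modulo $M$ therefore lifts to a map $F\to P$ which is surjective on $\pi_1$, and whose homotopy fibre is $Y_M$. We obtain a map of fibration sequences
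$$\begin{array}{ccccc}
B\Gamma_\infty(M)&\longrightarrow&B\Gamma_\infty&\longrightarrow&B\overline\Gamma\\
\downarrow&&\downarrow&&\downarrow\\
Y_M&\longrightarrow&F&\longrightarrow&P.
\end{array}$$
The middle and right vertical maps are homology isomorphisms. In both rows, the fundamental group of the base acts trivially on the $\Z[1/M]$-homology of the fibre. For the upper row this is Theorem~\ref{thm:trivial}, and the lower row is a fibration of connected infinite loop spaces. Zeeman's comparison theorem (\cite{McC}, Theorem~3.26), applied to the two Serre spectral sequences, shows that the left vertical map is an isomorphism on $\Z[1/M]$-homology.
\end{proof}

\begin{remark}\label{rem:radical}
Suppose that $M\mid M'$ and that $M$ and $M'$ have the same prime factors. Then $\Gamma_n(M)/\Gamma_n(M')$ has order invertible in $\Z[1/M]$, and by Theorem~\ref{thm:trivial} it acts trivially on $H_j(\Gamma_n(M'))$ for $n\ge20j+30$. Hence $H_j(\Gamma_n(M'))\simeq H_j(\Gamma_n(M))$ in this range.
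\end{remark}

\section{The Tower of Level $3^m$}

From now on $N=2$.

\subsection{Proof of Theorem~\ref{thm:main}}

We use the following theorem of Berrick and Karoubi.

\begin{theorem}[\cite{BK}]
After $2$-adic completion, the square
$$\begin{array}{ccc}
\BO_{\infty,\infty}(\Z[1/2])^+&\longrightarrow&\BO_{\infty,\infty}(\R)^{\mathrm{top}}\simeq\BO\times\BO\\
\downarrow&&\downarrow\\
\BO_{\infty,\infty}(\F_3)^+&\longrightarrow&\BO_{\infty,\infty}(\C)^{\mathrm{top}}\simeq\BO
\end{array}$$
is homotopy cartesian. The lower map is the Brauer lift, and the other three are induced by the ring homomorphisms.
\end{theorem}

The right vertical map is Whitney sum, and the second projection identifies its homotopy fibre with $\BO$. Hence $\nu$ induces a $2$-adic equivalence from the fibre of the left vertical map to $\BO$. In other words, $(\mathrm{red},\nu)$ is a $2$-adic equivalence when $M=3$. The connected infinite loop space $Y_3$ therefore has uniquely $2$-divisible homotopy groups, and $\widetilde H_*(Y_3,\F_2)=0$.

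By Theorem~\ref{thm:compare}, Remark~\ref{rem:radical} and the universal coefficient theorem, $H_j(\Gamma_n(3^m),\F_2)=0$ for $1\le j\le d$. The groups $\Gamma_n(3^m)$ are torsion free normal subgroups of a cocompact lattice, and their intersection is trivial. So the quotients $\Gamma_n(3^m)\backslash\mathcal B_n$ are finite classifying spaces for them, with injectivity radius tending to infinity. This proves (1).

The image of $\Gamma_n$ in $\OO_n(\F_3)$ contains $\Omega_n$ and the reflections in $e_1$ and $e_1-e_2$, whose spinor norms are $1$ and $2$. It is thus all of $\OO_n(\F_3)$. Now (2) follows from the case $m=1$ of (1) and the Hochschild--Serre spectral sequence. \hfill$\qed$

\subsection{Odd torsion}

\begin{prop}\label{prop:seven}
For $n\ge150$ and $m\ge1$, the group $H_j(\Gamma_n(3^m),\Z[1/3])$ vanishes for $1\le j\le5$, and is isomorphic to $\Z/7$ for $j=6$.
\end{prop}

\begin{proof}
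We have seen that $2$ is invertible on $\pi_*Y_3$. By Theorem~\ref{thm:compare}, Remark~\ref{rem:radical} and the Hurewicz theorem, it suffices to compute $\pi_iY_3$ for $i\le6$ after inverting $6$. We invert $6$ throughout.

There is a natural splitting $\GW_i(A)=K_i(A)^+\oplus L_i(A)$, where $+$ denotes the invariants of duality and $L_i(A)$ is the kernel of the forgetful map (\cite{Sch}, Theorem~7.6). We have $L_*(\F_3)=0$ and $L_*(R)\simeq L_*(\R)$. The $L$-theory of $\R$ agrees with its topological version (\cite{LNS}, \S3), so $L_i(\R)$ is the antidiagonal in $\pi_i(\BO\times\BO)$. Hence $\nu$ maps $L_i(R)$ isomorphically to $\pi_i\BO$, and we obtain an exact sequence
$$K_{i+1}(R)^+\to K_{i+1}(\F_3)^+\to\pi_iY_3\to K_i(R)^+\to K_i(\F_3)^+.$$

The remaining groups are known (\cite{Wei}, Chapter~VI). Duality acts by $(-1)^w$ on the part of weight $w$, which here lies in degrees $2w-1$ and $2w-2$. For $1\le i\le7$, the only nonzero groups $K_i(R)^+$ are $K_6(R)\simeq K_5(\F_2)=\Z/7$ and $K_7(R)=\Z/5$, both of weight $4$. The only nonzero group $K_i(\F_3)^+$ in this range is $K_7(\F_3)=\Z/5$. Both copies of $\Z/5$ are the Galois invariants in $\Q_5/\Z_5(4)$, and reduction identifies them. Thus $\pi_iY_3=0$ for $i\le5$, and $\pi_6Y_3=\Z/7$.
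\end{proof}

\begin{remark}
We have not tried to optimize the bound $20j+30$. Our results do not describe the torsion at primes dividing $M$, which is already unstable in degree one. We also make no claim about the expansion constants of the complexes $\Gamma_n(3^m)\backslash\mathcal B_n$.
\end{remark}

\end{document}
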